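# The homology of tmf₀(n) for every odd level n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrick computed the mod 2 homology of $\mathrm{tmf}_0(5)$ and showed that this $\mathrm{tmf}$-module is not induced from a spectrum. We determine the homology of $\mathrm{tmf}_0(n)$, as a comodule, for every odd $n>1$. The main step is an unconditional 2-local splitting of $\mathrm{Tmf}_0(n)$ into copies of eight standard modules, with explicit multiplicities.

## 1. Introduction

Everything is 2-local, and $\Lambda=\mathbb Z_{(2)}$. For a $\mathrm{tmf}$-module $X$ put $H^{\rm tmf}_*X=\pi_*(H\mathbb F_2\otimes_{\rm tmf}X)$. This $\mathcal A(2)_*$-comodule determines $H_*X=\mathcal A_*\Box_{\mathcal A(2)_*}H^{\rm tmf}_*X$, and hence the Adams $E_2$-page of $X$.

### Previously known results

* Carrick, Hill and Ravenel [CHR] computed the 10-dimensional comodule $H^{\rm tmf}_*\mathrm{tmf}_0(3)$.
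* Carrick [C, Theorems A–C] computed the 24-dimensional comodule algebra $\mathsf H=H^{\rm tmf}_*\mathrm{tmf}_0(5)$. He showed that $\mathrm{tmf}_0(5)$ is indecomposable and not of the form $\mathrm{tmf}\otimes K$, and he computed its Adams spectral sequence through the 32-stem.
* Meier [M2] split $\mathrm{TMF}_0(n)$ after 2-completion when $4\nmid\varphi(n)$, that is, when $n$ is a power of a prime $\equiv3\bmod 4$. For these $n$ he also split $\mathrm{Tmf}_0(n)$, under an additional hypothesis on $\pi_1\mathrm{Tmf}_1(n)$. Connective versions are in [M3].

A 3-local splitting for general $n$ is conjectured in [MO, Conjecture 1.8]. I recall that Meier also suggested a 2-local periodic splitting into pieces of levels 3 and 5, but I cannot give a precise reference. I know of no earlier proof.

### New results

Let $\rho$ and $\rho_4$ be the regular representations of $C_2$ and $C_4$. Put
$$T_k=(\Sigma^{k\rho}\mathrm{Tmf}_1(3))^{hC_2}\quad(0\le k\le5),\qquad U_i=(\Sigma^{i\rho_4}\mathrm{Tmf}_1(5))^{hC_4}\quad(i=0,1).$$
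Thus $T_0=\mathrm{Tmf}_0(3)$ and $U_0=\mathrm{Tmf}_0(5)$.

Fix an odd $n>1$. Let $g,c,\nu_2,\nu_3$ be the genus, the number of cusps, and the numbers of elliptic points of orders 2 and 3 of $\Gamma_0(n)$. Recall that $\nu_2$ is the number of square roots of $-1$ modulo $n$. Put $\ell=\nu_2/2$, so $\ell>0$ exactly when all prime factors of $n$ are $1\bmod4$. Put $\varepsilon=1$ if $\ell=0$, and $\varepsilon=0$ otherwise.

Let $r$ be the dimension of the space of Katz modular forms of weight one for $\Gamma_0(n)$ over $\mathbb F_2$. Define
$$
\begin{gathered}
m_1=r-1,\qquad m_2=g+c-1-r,\qquad m_3=g-1+\tfrac c2+\nu_3-\varepsilon,\\
m_4=g+\tfrac c2-r,\qquad m_5=r-\tfrac c2 .
\end{gathered}\tag{1}
$$

**Theorem 1.** *There is an equivalence of $\mathrm{Tmf}$-modules*
$$\mathrm{Tmf}_0(n)\simeq\bigoplus_{k=1}^5T_k^{\oplus m_k}\ \oplus\ \begin{cases}T_0&\ell=0,\\ U_0\oplus U_1^{\oplus(\ell-1)}&\ell>0,\end{cases}$$
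*which carries the unit to the unit of $T_0$ or $U_0$. With $h=g-1+c/2$, it gives*
$$\mathrm{TMF}_0(n)\simeq \mathrm{TMF}_0(5)^{\oplus\ell}\oplus \mathrm{TMF}_0(3)^{\oplus(h+\nu_3)}\oplus\Sigma^{16}\mathrm{TMF}_0(3)^{\oplus h}\oplus\Sigma^{32}\mathrm{TMF}_0(3)^{\oplus h}.$$

We will see that $\pi_0\mathrm{Tmf}_0(n)\cong\Lambda\oplus(\mathbb Z/2)^{m_5}$. We therefore define the connective $E_\infty$-ring
$$\mathrm{tmf}_0(n)=\tau_{\ge0}\mathrm{Tmf}_0(n)\times_{H\pi_0\mathrm{Tmf}_0(n)}H\Lambda .$$
It is the connective cover when $m_5=0$, in particular for $n=3,5$.

To describe its homology, let
$$R=\mathbb F_2[x_0,x_1,x_2,x_3]/(x_2^4,x_3^2),\qquad |x_i|=2^i,\qquad \psi(x_i)=\sum_{j\le i}\xi_{i-j}^{2^j}\otimes x_j,$$
$$\bar R=R/(x_0^3,\ x_0x_1^2,\ x_1^3+x_0^2x_2,\ x_0x_2^2,\ x_1x_2^2+x_0^2x_3,\ x_2^3+x_1^2x_3,\ x_2^2x_3).$$
Let $R_k$ and $\bar R_k$ be the spans of the monomials of length $k$, and put $M_k=R_k\oplus\bar R_{k+3}$. The comodules $M_0,\dots,M_5$ have dimensions $10,8,10,16,24,32$. Let $\mathsf H'$ be the explicit 30-dimensional comodule defined in §6.2.

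**Theorem 2.** *Put $\mathbf t_k=(\Sigma^{k\rho}\mathrm{tmf}_1(3))^{C_2}$ and $\mathbf u_i=(\Sigma^{i\rho_4}\mathrm{tmf}_1(5))^{C_4}$. The splitting of Theorem 1 holds for the $\mathrm{tmf}$-module $\mathrm{tmf}_0(n)$, with $\mathbf t_k,\mathbf u_i$ in place of $T_k,U_i$. As $\mathcal A(2)_*$-comodules,*
$$H^{\rm tmf}_*\mathrm{tmf}_0(n)\cong\bigoplus_{k=1}^5M_k^{\oplus m_k}\ \oplus\ \begin{cases}M_0&\ell=0,\\ \mathsf H\oplus(\mathsf H')^{\oplus(\ell-1)}&\ell>0.\end{cases}$$

For example, $\mathrm{tmf}_0(13)\simeq\mathrm{tmf}_0(5)\oplus\mathbf t_3^{\oplus2}$, with 56-dimensional homology $\mathsf H\oplus R_3^{\oplus2}$. For $n=7$ we recover Meier's $\mathrm{Tmf}_0(7)\simeq T_0\oplus T_3$.

**Corollary 3.**

1. *If $\ell>0$, then $\mathrm{tmf}_0(n)$ is not a retract of $\mathrm{tmf}\otimes K$ as a $\mathrm{tmf}$-module, for any spectrum $K$.*
2. *The module $\mathrm{tmf}_0(n)$ is decomposable for every odd $n\ge7$.*
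3. *Let $n_0=5$ if $\ell>0$, and $n_0=3$ otherwise. The Adams spectral sequence of $\mathrm{tmf}_0(n_0)$ is a direct summand of that of $\mathrm{tmf}_0(n)$, compatibly with the units. The unit maps from $\pi_*\mathrm{tmf}$ have the same kernel at levels $n$ and $n_0$.*

These results are additive. We do not determine products at general level, or Adams differentials in the new summands.

Carrick's level 5 calculation is an input to Theorem 2. So is Quinn's description of $\mathrm{tmf}_1(5)$, as stated in [C]. Theorem 1 uses these only for the assertion about units.

The plan of splitting a vector bundle modulo 2 and then lifting follows Meier [M1]. The new difficulty is the $\ell$ wild points with automorphism group $C_4$, whose geometry is studied in [KZ]. We treat them by combining Serre duality with the Brauer quotient construction from modular representation theory.

## 2. Setting

Let $\mathcal M$ be the compactified moduli stack of elliptic curves over $\Lambda$, and $\mathcal M^\circ$ the locus of smooth curves. Write $E(m)=E\otimes\omega^m$. Put $\mathbb F=\overline{\mathbb F}_2$, and write $\bar E$ for the base change of a bundle to $\mathbb F$. Pullbacks are often omitted. We use the following facts.

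**(A)** [DR] The stack $Y=\overline{\mathcal M}_0(n)$ is smooth and proper over $\Lambda$, with geometrically connected fibres. The map $p:Y\to\mathcal M$ is finite flat, étale over $\mathcal M^\circ$, and tame at the cusps. We have $\Omega_Y(\text{cusps})=\omega^2$ and $\Omega_{\mathcal M}=\omega^{-10}$. Put $F=p_*\mathcal O_Y$. Duality for $p$ gives
$$F^\vee(-10)\cong p_*\Omega_Y.\tag2$$

**(B)** [HM, BO] We have $A:=\overline{\mathcal M}_1(3)=\mathcal P(1,3)$, with coordinates $a_1,a_3$ and dualizing sheaf $\mathcal O(-4)$. Also $B:=\overline{\mathcal M}_1(5)=\operatorname{Proj}\Lambda[a,b]$, with curve
$$y^2+(a+b)xy+a^2by=x^3+abx^2 .$$
In both cases $\omega=\mathcal O(1)$. A generator $\gamma$ of $C_4$ acts by $a\mapsto b\mapsto-a$. The stacks $A$ and $B$ are torsors under $C_2$ and $C_4$ over $\overline{\mathcal M}_0(3)$ and $\overline{\mathcal M}_0(5)$. The invariant form $a\,db-b\,da$ identifies $\Omega_B$ with $\omega^{-2}$.

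**(C)** Let $f:A\to\mathcal M$ be the projection. The bundle $f_*\mathcal O$ has a filtration starting with the unit, with successive quotients $\omega^{-w}$ for $w=0,1,2,3,3,4,5,6$. It comes from the skeleta in $\mathrm{Tmf}_1(3)\simeq\mathrm{Tmf}\otimes DA(1)$ [Ma].

**(D)** $\mathrm{Tmf}$-modules are equivalent to quasi-coherent $\mathcal O^{\rm top}$-modules on $\mathcal M$ [MM]. The module $\mathrm{Tmf}_0(n)$ has homotopy sheaves $\pi_{2m}=F(m)$ and $\pi_{\rm odd}=0$ [HL; M2, §2].

**(E)** [HM] The $C_2$-spectrum $\mathrm{tmf}_1(3)$ is a form of $BP_{\mathbb R}\langle2\rangle$, with generators $\bar a_1,\bar a_3$. The cofree spectrum $\mathrm{Tmf}_1(3)$ is the pullback of its localizations at $\bar a_1$ and $\bar a_3$ over its localization at $\bar a_1\bar a_3$. It satisfies $\Sigma^{8\rho}\mathrm{Tmf}_1(3)\simeq\Sigma^{16}\mathrm{Tmf}_1(3)$. Restriction $\pi^{C_2}_{k\rho}\to\pi_{2k}$ is bijective for $\mathrm{TMF}_1(3)$. It is also bijective for $\mathrm{tmf}_1(5)$, by [M3, Theorem 5.6].

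Call a vector bundle on $\mathcal M$ *even* if the automorphism $-1$ acts trivially on it. The bundle $F$ is even, and so is $\omega$ modulo 2. Define even bundles
$$P_k=(f_*\omega^{-k}\otimes\mathrm{sgn}^k)^{C_2},\qquad W_i=((B\to\mathcal M)_*\omega^{-2i}\otimes\mathrm{sgn}^i)^{C_4}.$$
These invariants are descent along torsors, so they commute with base change and have no higher group cohomology. Hence $T_k$ and $U_i$ have no odd homotopy sheaves, and their sheaves $\pi_0$ are $P_k$ and $W_i$. Moreover $\bar P_k=\bar P_0(-k)$ and $\bar W_i=\bar W_0(-2i)$.

For even $E$, over any $\Lambda$-algebra, adjunction gives
$$\operatorname{Hom}(E,P_k)=H^0(A,E^\vee(-k)),\qquad \operatorname{Hom}(E,W_i)=H^0(B,E^\vee(-2i)\otimes\mathrm{sgn}^i)^\gamma.\tag3$$
No invariants are needed in the first formula, because $P_k$ is exactly the subsheaf of $f_*\omega^{-k}$ fixed by $-1$.

## 3. Preliminaries in characteristic two

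### 3.1. The supersingular point

The Hasse invariant on $B_{\mathbb F}$ is $a+b$. So $z=[1:1]$ is the only supersingular point, and it is also the only fixed point of $\gamma$. The corresponding curve $E_0$ has automorphism group $G=Q_8\rtimes C_3$.

The completed local ring $\hat{\mathcal O}$ of $B_{W(\mathbb F)}$ at $z$ is the deformation ring of $E_0$. On it $\gamma$ acts through an element $\iota\in G$ of order 4. Let $S_n$ be the set of cyclic subgroups of order $n$ in $E_0$. Since $p$ is étale here, the completion of $F$ is the module of functions $S_n\to\hat{\mathcal O}$, with the diagonal $G$-action.

**Lemma 3.1.**

1. *The set $S_n^\iota$ has $2\ell$ elements, and $Q_8/\langle\iota\rangle$ acts freely on it. Write $y\mapsto y'$ for this involution. The $G$-set $S_n$ has one orbit $G/C_4$ for each pair $\{y,y'\}$. Its other orbits span projective $\mathbb F[G/\pm1]$-modules.*
2. *The bundles $\bar P_k$ and $\bar W_i$ have local endomorphism rings. An endomorphism is invertible if and only if it acts by a nonzero scalar on the unit section of $\bar P_0$, respectively $\bar W_0$.*

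*Proof.* (1) On the odd Tate modules, $\iota$ has characteristic polynomial $X^2+1$. So $E_0[n]$ is free of rank one over $(\mathbb Z/n)[X]/(X^2+1)$. Its stable cyclic subgroups of order $n$ correspond to the square roots of $-1$ modulo $n$.

No such subgroup is stable under $Q_8$. Otherwise $Q_8$ would act on it through an abelian quotient, and $-1$ would act trivially. Thus the stabilizers are $C_2$, $C_4$ or $C_6$. All subgroups $C_4$ are conjugate, with normalizer $Q_8$. The other stabilizers have odd order modulo $\pm1$. This proves (1).

(2) Let $V_4=Q_8/\pm1$. The fibre of $\bar P_0$ at $z$ restricts to the regular representation of $V_4$, which is indecomposable. The fibre of $\bar W_0$ is $\mathbb F[G/C_4]$. Its restriction to $V_4$ is a sum of three non-isomorphic indecomposables $\mathbb F[V_4/C_2]$, permuted transitively by $C_3$. So it is an indecomposable $G$-module.

Both bundles are therefore indecomposable, and their finite-dimensional endomorphism algebras are local. The action on $H^0=\mathbb F\cdot1$ is an algebra map to $\mathbb F$, so it is the residue map. ∎

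### 3.2. Weights

A vector bundle on $A_{\mathbb F}$ is a sum of line bundles $\mathcal O(m)$ [M1, §2]. For a bundle $E$ on $\mathcal M_{\mathbb F}$, write $f^*E=\bigoplus\mathcal O(-w_j)$ with $w_1\le w_2\le\cdots$. Call the $w_j$ the *weights* of $E$.

**Lemma 3.2.**

1. *For $m\le w_1$ we have $H^0(\mathcal M_{\mathbb F},E(m))=H^0(A_{\mathbb F},E(m))$. Every nonzero map $\omega^{-w_1}\to E$ is split injective on $A_{\mathbb F}$. The bundle $E$ has a filtration with successive quotients $\omega^{-w_1},\omega^{-w_2},\dots$*
2. *For $\bar P_0$ and $\bar W_0$, we have $w_1=0$ and $w_2\ge2$.*

*Proof.* (1) For $m<w_1$ both groups vanish. Tensoring (C) with $E(w_1)$ gives the equality for $m=w_1$. A nonzero map $\mathcal O(-w_1)\to f^*E$ has a nonzero scalar component, so it splits. The cokernel on $\mathcal M_{\mathbb F}$ is therefore a bundle with the remaining weights. Induct on the rank.

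(2) Both bundles have $H^0=\mathbb F$ and no sections in negative twists. So $w_1=0<w_2$. It remains to show that $H^0(A_{\mathbb F},E(1))$ is one-dimensional.

For $E=\bar W_0$, this is the space of $\gamma$-invariants in $H^0((B\times_{\mathcal M}A)_{\mathbb F},\omega)$. By (C), the latter space has dimension at most 3. Over $\Lambda$, the coordinate change between the two Weierstrass equations supplies a weight one form $s$ with $a_1=a+b+2s$. Since $\gamma$ fixes $a_1$, we get $\gamma s=s+a$. Modulo 2, the operator $1+\gamma$ therefore acts by
$$s\mapsto a\mapsto a+b\mapsto0 .$$
It is a single Jordan block of size 3, so its kernel is one-dimensional.

For $\bar P_0$, use $A\times_{\mathcal M}A$, where the space of weight one forms has dimension at most 2. Now $a_1'=a_1+2s$. The involution of the first factor sends $s$ to $s+a_1$, so we again have a single Jordan block. ∎

Since $H^0(B_{\mathbb F},E)^\gamma=H^0(E\otimes\bar W_0)$, the lemma gives
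$$H^0(B_{\mathbb F},E)^\gamma=H^0(\mathcal M_{\mathbb F},E)\quad\text{if }H^0(\mathcal M_{\mathbb F},E(m))=0\text{ for all }m\le-2.\tag4$$

### 3.3. Duality at a wild point

Put $t=b/a$ and $u=t-1/t$. Then $\gamma t=-1/t$, and $u$ defines the quotient map $q:B\to C=\mathbb P^1$ of this involution.

Work over $\mathbb F$. Let $V$ be an equivariant vector bundle on $B$ with $\gamma^2=1$. Suppose that its completion at $z$ has a basis permuted by $\gamma$, and let $S$ be the set of fixed basis vectors. Taking their coefficients at $z$ defines
$$\mathrm{ev}:H^0(B,V)^\gamma\to\mathbb F^S .$$
Let $I(V)$ be its image, and put $V^+=(q_*V)^\gamma$. Give $V^*=V^\vee\otimes\Omega_B$ the dual basis multiplied by $dt/t$.

**Lemma 3.3.** *We have $I(V)=I(V^*)^\perp$. The group $H^1(C,V^+)$ is dual to the kernel of $\mathrm{ev}$ on $H^0(B,V^*)^\gamma$.*

*Proof.* Let $V^0=(1+\gamma)q_*V$. The map $q$ is étale away from $z$. The completed local ring at $z$ is $\mathbb F[[u]]\{1,t\}$, on which $1+\gamma$ has image $u\mathbb F[[u]]$. Hence there is an exact sequence
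$$0\to V^0\to V^+\to\mathbb F^S\to0 .$$

We claim that the natural pairing $V^0\times(V^*)^+\to\Omega_C$ is perfect. This is clear away from $z$. At $z$, a free orbit of basis vectors contributes the trace pairing $q_*\mathcal O\times q_*\Omega_B\to\Omega_C$, which is perfect by duality for $q$. Since $dt/t=du/u$, a fixed basis vector contributes the perfect pairing of $u\mathbb F[[u]]$ with $\mathbb F[[u]]\,du/u$.

Serre duality now gives $H^1(C,V^0)^\vee=H^0(B,V^*)^\gamma$. The transpose of the connecting map $\mathbb F^S\to H^1(C,V^0)$ is the residue at $u=0$, which is $\mathrm{ev}$. The connecting map has kernel $I(V)$ and cokernel $H^1(C,V^+)$. Both assertions follow. ∎

## 4. Splitting the vector bundle

### 4.1. The level five summands

**Proposition 4.1.** *If $\ell>0$, then $\bar F\cong\bar W_0\oplus\bar W_1^{\oplus(\ell-1)}\oplus E$, where the fibre $E_z$ is a projective $\mathbb F[G/\pm1]$-module.*

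*Proof.* By (2) at level 5, $\bar W_i^\vee\cong\bar W_0(8+2i)$. Thus maps $\phi:\bar W_i\to\bar F$ and $\chi:\bar F\to\bar W_i$ are invariant sections on $B$ of $\bar F(8+2i)$ and $\bar F^\vee(-2i)$ respectively. Trivialize $\omega^2$ near $z$ by $ab$. Lemma 3.3 then applies to these bundles, with $S=S_n^\iota$.

On the fibre at $z$, the two maps are $Q_8$-invariant matrices $\phi(y,\beta)$ and $\chi(\beta,y)$, with $y\in S_n$ and $\beta\in S_5$. Let $\beta_0\in S_5^\iota$ be the subgroup determined by $z$. Up to fixed nonzero scalars, $\mathrm{ev}\,\phi=\phi(-,\beta_0)$ and $\mathrm{ev}\,\chi=\chi(\beta_0,-)$.

By Lemma 3.1, the residue of the endomorphism $\chi\phi$ is
$$\sum_{y\in S_n,\ \beta\in S_5}\chi(\beta_0,y)\phi(y,\beta).$$
The terms not fixed by $\iota$ cancel in pairs. Also $S_5^\iota=\{\beta_0,\beta_0'\}$ and $\phi(y,\beta_0')=\phi(y',\beta_0)$. Let $\lambda:\mathbb F^S\to\mathbb F^\ell$ add the two coordinates in each pair $\{y,y'\}$. Up to a fixed nonzero scalar, the residue is then the dot product
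$$\lambda(\mathrm{ev}\,\chi)\cdot\lambda(\mathrm{ev}\,\phi).\tag5$$

Formulas (2) and (4) give the third column of the following table. Lemma 3.3 gives the fourth, except in the last row.

| maps | $V$ | $H^0(B,V^*)^\gamma$ | $\lambda(I(V))$ |
|---|---|---|---|
| $\bar F\to\bar W_1$ | $\bar F^\vee(-2)$ | $H^0(\bar F)=\mathbb F\cdot1$ | vectors of sum zero |
| $\bar W_1\to\bar F$ | $\bar F(10)$ | $H^0(Y_{\mathbb F},\mathcal O(-\text{cusps}))=0$ | $\mathbb F^\ell$ |
| $\bar F\to\bar W_0$ | $\bar F^\vee$ | $H^0(\bar F(-2))=0$ | $\mathbb F^\ell$ |
| $\bar W_0\to\bar F$ | $\bar F(8)$ | $H^0(Y_{\mathbb F},\Omega_Y)$ | contains $(1,\dots,1)$ |

For the last row, let $\theta$ be a regular differential on the stack $Y_{\mathbb F}$. Its values satisfy $\theta(y)=\theta(y')$, by $Q_8$-invariance. View $\theta$ as a rational differential on the coarse curve. It is regular wherever the stabilizer modulo $\pm1$ has odd order, since the local quotient there is tame.

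The remaining points correspond to the pairs $\{y,y'\}$. At each of them the completed local quotient is that of $q$. Since $dt/t=du/u$, the residue there is $\theta(y)$. The residue theorem gives $\sum_{\{y,y'\}}\theta(y)=0$. So a vector equal to 1 on one member of each pair and 0 on the other lies in $I(V^*)^\perp=I(V)$. This proves the last row.

The pairing (5) therefore has rank $\ell-1$ for $i=1$, and rank at least 1 for $i=0$. By locality of the endomorphism rings, $\bar W_1^{\oplus(\ell-1)}$ and $\bar W_0$ are summands of $\bar F$. They have no indecomposable summand in common, so by Krull–Schmidt their sum is a summand too. Its fibre is $\mathbb F[G/C_4]^{\oplus\ell}$. By Lemma 3.1(1) and Krull–Schmidt, the complement has projective fibre. ∎

If $\ell=0$, put $E=\bar F$. Its fibre at $z$ is again projective.

### 4.2. The remaining summands

**Proposition 4.2.** *The bundle $E$ is a sum of copies of $\bar P_0,\dots,\bar P_5$.*

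*Proof.* Let $j:\mathcal M_{\mathbb F}\to\mathbb P^1$ be the coarse moduli map. We first show that
$$H^1(\mathbb P^1,j_*(E(m)))=0\qquad(m\ge2).\tag6$$
It suffices to treat $\bar F$. Let $L_m$ be the pushforward of $\omega^m$ to the coarse curve of $Y_{\mathbb F}$. By (A), the line bundle $L_2$ contains the sheaf $\Omega(\text{cusps})$ of that curve, whose $H^1$ vanishes. The Hasse invariant embeds $L_m$ in $L_{m+1}$. These inclusions have torsion cokernels, which proves (6).

Next, $V\mapsto j_*(V\otimes E)$ preserves short exact sequences of even bundles. On completed stalks this functor takes invariants under the automorphism group modulo $\pm1$. That group is trivial except at $z$. At $z$, the adic filtration of $V\otimes E$ has finite-dimensional projective quotients, so its completion has no higher group cohomology.

Let $k\ge0$ be the lowest weight of $E$, and choose a nonzero map $s:\omega^{-k}\to E$. The obstruction to extending $s$ over the unit $\omega^{-k}\to\bar P_k$ lies in
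$$H^1\big(\mathbb P^1,\ j_*((\bar P_k/\omega^{-k})^\vee\otimes E)\big).$$
By Lemma 3.2, the bundle inside has a filtration with quotients $E(k+w)$, where $w\ge2$. So the group vanishes by (6), and $s$ extends to a map $\bar P_k\to E$.

By Lemma 3.2(1), $s$ has a retraction on $A_{\mathbb F}$. By (3), this gives a map $E\to\bar P_k$ carrying $s$ to the unit. The composite $\bar P_k\to E\to\bar P_k$ fixes the unit, so it is invertible. Split off $\bar P_k$ and repeat with the complement.

Finally, $H^1(\mathbb P^1,j_*(\bar P_k(k-4)))=H^1(A_{\mathbb F},\mathcal O(-4))\ne0$. So (6) forces $k\le5$. ∎

Since $H^0(\bar F)=\mathbb F$, the summand $\bar P_0$ occurs $\varepsilon$ times. For now, let $m_k$ denote the multiplicity of $\bar P_k$ for $k\ge1$.

The decomposition holds over $\mathbb F_2$. Indeed, it is defined over a finite extension, and we may restrict scalars and apply Krull–Schmidt.

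### 4.3. Lifting to $\Lambda$

**Theorem 4.3.** *The bundle $F$ is the sum of $\bigoplus_{k=1}^5P_k^{\oplus m_k}$ with $P_0$ if $\ell=0$, and with $W_0\oplus W_1^{\oplus(\ell-1)}$ if $\ell>0$. The multiplicities are given by (1).*

*Proof.* Let $Q$ be the proposed sum with the copies of $P_5$ omitted. Below, $H^1$ on $A$ and on $C$ is finitely generated and commutes with base change, because both have cohomological dimension one.

*Step 1: the projection $F/2\to Q/2$ lifts.* For a component $P_k$ with $k\le4$, the obstruction is a 2-torsion element of $H^1(A,F^\vee(-k))$. The reduction of this module is dual to $H^0(A_{\mathbb F_2},F(k-4))$. By Lemma 3.2(1), this is zero for $k\le3$ and one-dimensional for $k=4$. For $k=4$ the module has positive rank, because of the unit section of $F$. So it is torsion-free in every case.

For a component $W_i$, put $V=F^\vee(-2i)\otimes\mathrm{sgn}^i$ on $B$. Since $\gamma(ab)=-ab$, its completion at $z$ has an $\hat{\mathcal O}$-basis permuted by $\gamma$.

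We have $H^1(C_2,\hat{\mathcal O})=0$. Indeed, $\hat{\mathcal O}$ is free over its invariants on $1,t$, and $(1+\gamma)(\alpha+\beta t)=2\alpha+u\beta$. Since $2,u$ is a regular sequence, the kernel is generated by $u-2t=(\gamma-1)t$.

The involution acts freely on the rest of the special fibre. Hence $V^+/2=(V/2)^+$, and the obstruction lies in $H^1(C,V^+)$. By Lemma 3.3, its reduction to $\mathbb F$ is dual to the kernel of $\mathrm{ev}$ on $H^0(B,\bar F(2i-2))^\gamma$. This space is zero for $i=0$ and consists of the constants for $i=1$. As $S\neq\emptyset$, the kernel is zero. So $H^1(C,V^+)=0$.

*Step 2: the kernel.* The lift $F\to Q$ is surjective, by Nakayama's lemma and properness. Its kernel $K$ is even, and $K/2\cong(P_5/2)^{m_5}$. Since $H^0(A_{\mathbb F},\bar P_5(1))=0$, duality gives $H^1(A,K^\vee(-5))=0$. So the isomorphism lifts, and $K\cong P_5^{\oplus m_5}$.

*Step 3: the extension splits.* By (3) there is an exact sequence
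$$\operatorname{Hom}(F,P_5)\to\operatorname{Hom}(K,P_5)\xrightarrow{\delta}J\to H^1(A,F^\vee(-5))\to0,\qquad J=H^1(A,Q^\vee(-5)).$$
A summand $Q'$ of $Q$ contributes $\dim H^0(A_{\mathbb F},\bar Q'(1))$ generators to $J$. By Lemma 3.2, this number is 1 for $P_0,W_0,P_1$, and 0 for the other summands.

The cyclic module contributed by $P_1$ is $\mathbb Z/2$. To see this, apply Serre duality over $\mathbb Z/4$. The group of homomorphisms from this module to $\mathbb Z/4$ is $H^0(A_{\mathbb Z/4},P_1(1))$. This is the group of anti-invariant functions on $(A\times_{\mathcal M}A)_{\mathbb Z/4}$. All functions there are constant by (C), so the group has order 2.

Thus $J$ is the sum of a cyclic module and $(\mathbb Z/2)^{m_1}$. Its quotient $H^1(A,F^\vee(-5))$ has positive rank, because $a_1\in H^0(A,F(1))$. Therefore $J\cong\Lambda\oplus(\mathbb Z/2)^{m_1}$, and the image of $\delta$ is torsion.

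The extension splits modulo 2, so this image also lies in the torsion-free group $2J$. Hence $\delta=0$, and $K\to F$ has a retraction.

*Step 4: the multiplicities.* The entries for the summands in the following table are read off from $\Lambda[a_1,a_3]$ and $\Lambda[a,b]$. The last column uses the classical genus and dimension formulas.

| | $P_0$ | $P_1$ | $P_2$ | $P_3$ | $P_4$ | $P_5$ | $W_0$ | $W_1$ | $F$ |
|---|---|---|---|---|---|---|---|---|---|
| rank of $V$ | 4 | 4 | 4 | 4 | 4 | 4 | 6 | 6 | $12(g-1)+6\ell+4\nu_3+6c$ |
| $h^0(\bar V(1))$ | 1 | 1 | 0 | 0 | 0 | 0 | 1 | 0 | $r$ |
| $h^0(V_{\mathbb Q}(2))$ | 1 | 1 | 1 | 0 | 0 | 0 | 1 | 0 | $g+c-1$ |
| $h^0(V_{\mathbb Q}(4))$ | 2 | 2 | 1 | 1 | 1 | 0 | 3 | 2 | $3(g-1)+2c+2\ell+\nu_3$ |
| $h^1(V_{\mathbb Q})$ | 0 | 0 | 0 | 0 | 1 | 1 | 0 | 0 | $g$ |

The five resulting linear equations have the unique solution (1). ∎

## 5. Realizing the splitting

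Call a quasi-coherent $\mathcal O^{\rm top}$-module *good* if its odd homotopy sheaves vanish and its $\pi_0$ is an even vector bundle. Good modules are locally free, and they are closed under internal Hom.

**Lemma 5.1.** *Let $X,X'$ be good. A map $\phi:\pi_0X\to\pi_0X'$ is realized by a map $X\to X'$ if its restriction to $\mathcal M^\circ$ is realized.*

*Proof.* Let $\mathcal H$ be the internal Hom. Let $\mathcal U$ be the locus where $c_4c_6$ is invertible, and put $\mathcal U^\circ=\mathcal U\cap\mathcal M^\circ$. Then $\mathcal M=\mathcal U\cup\mathcal M^\circ$. Both $\mathcal U$ and $\mathcal U^\circ$ are $\{\pm1\}$-gerbes over affine open subsets of the $j$-line.

Consider the descent spectral sequence of $\mathcal H$ on either of them. Étale locally on the coarse space, $E_2^{s,2m}$ is $H^s(C_2,L\otimes\mathrm{sgn}^m)$ for a free module $L$ with trivial action. For $s>0$, this is $L/2$ if $s\equiv m\bmod2$, and zero otherwise.

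The class $\eta\in E_2^{1,2}$ is the Bockstein of the Hasse invariant, which is a unit here. So multiplication by $\eta$ is surjective from $s=0$ and bijective from $s>0$.

Since $\eta^4=0$ in the sphere, $\eta^4$ is a boundary in the spectral sequence of $\mathcal O^{\rm top}$. For degree reasons, $\eta^4=d_3y$ for some $y$. Every $d_3$-cycle for $\mathcal H$ in filtration at least 4 has the form $\eta^4x$. Injectivity of $\eta$ gives $d_3x=0$, so this cycle equals $d_3(yx)$. Thus $E_4^{s,*}=0$ for $s\ge4$.

Two consequences follow. First, a section of $\pi_0\mathcal H$ lifts if and only if it is a $d_3$-cycle. Second, its lift is unique, because stem zero occupies only filtrations divisible by 4.

The group $E_3^{3,2}(\mathcal U)$ consists of sections of a vector bundle on an integral curve over $\mathbb F_2$. It therefore injects into $E_3^{3,2}(\mathcal U^\circ)$. Hence $\phi$ lifts over $\mathcal U$. By uniqueness, this lift agrees on $\mathcal U^\circ$ with the given one. The Mayer–Vietoris sequence gives a global lift. ∎

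Let $\bar a\in\pi_\rho^{C_2}\mathrm{Tmf}_1(5)$ lift $a$, and let $N\in\pi_{\rho_4}^{C_4}\mathrm{Tmf}_1(5)$ be its norm. Cofree $E_\infty$-rings have norms [HM, §2.2]. The underlying class of $N$ is $\pm ab$, a unit over $\mathcal M^\circ$. So $U_1\simeq U_0$ over $\mathcal M^\circ$.

**Proposition 5.2.** *Every map from $F$ to $P_k$ or $W_i$ is realized by a map from $\mathrm{Tmf}_0(n)$ to $T_k$ or $U_i$.*

*Proof.* By Lemma 5.1 we may work over $\mathcal M^\circ$. We may then take $i=0$. The module $\mathrm{TMF}_0(n)$ is self-dual, because $p$ is finite étale there. For $l=3,5$ put
$$D=\mathrm{TMF}_0(n)\otimes_{\rm TMF}\mathrm{TMF}_1(l),$$
regarded as a cofree spectrum with the action on the second factor. We must show that the following restrictions are surjective:
$$\pi^{C_2}_{*\rho}D\to\pi_{2*}D\quad(l=3),\qquad\qquad \pi_0^{C_4}D\to(\pi_0D)^\gamma\quad(l=5).$$

We prove the first assertion for both values of $l$. The image is a graded subring, and by (E) it contains $\pi_{2*}\mathrm{TMF}_1(l)$. The involution acts by $(-1)^k$ on $\pi_{2k}D$. So for every homogeneous $x$, the image contains $2x$ by transfer and $\pm x^2$ by the norm.

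Now $\pi_{2*}D/2$ is étale over $\pi_{2*}\mathrm{TMF}_1(l)/2$. The relative Frobenius of an étale map is an isomorphism, so this algebra is generated over its base by squares. The image is therefore everything.

For the second assertion, every element of $\pi_0D$ now lifts to $\pi_0^{C_2}D$. By transfer to $C_4$, the image contains $(1+\gamma)\pi_0D$. By the norm to $C_4$, it contains $x\cdot\gamma x=x^2$ for every invariant $x$. It remains to show that every element of
$$\Gamma=(\pi_0D)^\gamma/(1+\gamma)\pi_0D$$
is a square.

This ring is killed by $2=(1+\gamma)1$ and by $u=(1+\gamma)t$. So we can compute it after completing at $z$, where $\pi_0D$ becomes the ring of functions $S_n\to\hat{\mathcal O}$. Each free $\iota$-orbit contributes zero. Each fixed point contributes $W(\mathbb F)[[u]]/(2,u)=\mathbb F$. Hence $\Gamma\otimes\mathbb F\cong\mathbb F^{S_n^\iota}$. So $\Gamma$ is a product of finite fields of characteristic two, and squaring is surjective. ∎

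**Proof of Theorem 1.** Realize the components of the isomorphism of Theorem 4.3 by Proposition 5.2. The resulting map is an isomorphism on homotopy sheaves, so it is an equivalence.

We now arrange the statement about units. Only $P_0$ or $W_0$ has nonzero sections, so we may scale the algebraic isomorphism to preserve 1. We have $\pi_0T_0=\pi_0U_0=\Lambda$ and $\pi_0U_1=0$. This is shown in Lemmas 6.1 and 6.3, independently of the present theorem. So these components take the required values on 1.

For $k\ge1$, the component $F\to P_k$ kills 1. By (E), its realization over $\mathcal M^\circ$ also kills 1, so it factors there through the good module $\mathrm{Tmf}_0(n)/\mathrm{Tmf}$. Applying Lemma 5.1 to this quotient gives a global realization that kills 1.

Finally, restrict to $\mathcal M^\circ$, where $U_1\simeq U_0$. The class $\bar a_3$ is invertible there, and $\Sigma^{8\rho}\simeq\Sigma^{16}$ on $\mathrm{TMF}_1(3)$. Hence $T_k$ becomes $\Sigma^{-16k}\mathrm{TMF}_0(3)$, which depends only on $k\bmod3$. By (1),
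$$\varepsilon+m_3=h+\nu_3,\qquad m_1+m_4=m_2+m_5=h .$$
This gives the periodic splitting. ∎

## 6. The homology of the summands

We use the homological slice spectral sequence relative to $\mathrm{tmf}$ [CHR; C, §2]. It is a spectral sequence of comodules, and $d_r$ raises slice degree by $r-1$. As in [C], put
$$\mathcal A\langle0\rangle=\mathbb F_2[\zeta_1^2,\zeta_2,\zeta_3]/(\zeta_1^8,\zeta_2^4,\zeta_3^2),\qquad \mathcal A\langle1\rangle=E(\zeta_1^4,\zeta_2^2,\zeta_3).$$

### 6.1. The modules $\mathbf t_k$

**Lemma 6.1.** *We have $\mathbf t_0=\tau_{\ge0}T_0$, and $\mathbf t_k=\tau_{\ge1}T_k$ for $1\le k\le5$. For $k=0,\dots,5$, the groups $\pi_0T_k$ are $\Lambda,0,0,0,0,\mathbb Z/2$.*

*Proof.* By (E), the cofibre of $\mathrm{tmf}_1(3)\to\mathrm{Tmf}_1(3)$ is $\Sigma^{-1}\mathrm{tmf}_1(3)/(\bar a_1^\infty,\bar a_3^\infty)$. It has an increasing filtration with quotients $\Sigma^{-1-(i+3j)\rho}H\underline\Lambda$, for $i,j\ge1$.

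Suspend by $k\rho$ and take fixed points. All these quotients then have homotopy in negative degrees, except when $k=5$ and $i=j=1$. That quotient is $(\Sigma^{\rho-1}H\underline\Lambda)^{C_2}=H\mathbb F_2$. Since $\mathbf t_k$ is $k$-connective and $\pi_0\mathbf t_0=\Lambda$, the lemma follows. ∎

**Proposition 6.2.** *For $0\le k\le5$ we have $H^{\rm tmf}_*\mathbf t_k\cong M_k$.*

*Proof.* We use the following formulas of [CHR, §1], in the form given in [C, Propositions 4.1 and 4.5]. The $E_2$-page for $\mathbf t_k$ is the part of $\mathcal A\langle0\rangle[x_0,x_1,\bar v_1,\bar v_2]$ in which the coefficient of $\bar v_1^i\bar v_2^j$ has length $k+i+3j$ in $x_0,x_1$. Here $x_0=a_\sigma$ is the Euler class. The classes $x_0,x_1,\bar v_1,\bar v_2$ and
$$x_2=x_0\zeta_2+x_1\zeta_1^2,\qquad x_3=x_0\zeta_3+x_1\zeta_2^2+x_2\zeta_1^4$$
are permanent cycles. The $x_i$ have lifts with exactly the coaction stated in §1. The differentials are
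$$d_3\zeta_1^2=\bar v_1x_0,\qquad d_3\zeta_2=\bar v_1x_1,\qquad d_3\zeta_3=0,$$
$$d_7\zeta_1^4=\bar v_2x_0^3,\qquad d_7\zeta_2^2=\bar v_2x_0x_1^2,\qquad d_7\zeta_3=\bar v_2(x_1^3+x_0^2x_2).$$

The differential $d_3$ is $\bar v_1$ times the Koszul differential of $x_0,x_1$. That Koszul complex is exact in positive length. Its cycles form the algebra $L=\mathcal A\langle1\rangle[x_0,x_1]\{1,x_2\}$. Thus
$$E_4=\bigoplus_{j\ge0}\bar v_2^jL_{k+3j},$$
and $d_5=0$ for reasons of slice degree.

Write $d_7=\bar v_2D$. By [C, Theorem 4.4], $H(L,D)=\bar R$. This has dimensions $1,4,9,9,4,1$ in lengths $0,\dots,5$, and vanishes in greater lengths.

The map $R\to L$ is injective. Indeed, $R$ is free over $\mathbb F_2[x_0,x_1]$, and over the fraction field its socle is spanned by $x_2^3x_3$. The image of that element is nonzero, as it specializes to $x_0^4\zeta_2^3\zeta_3$ at $x_1=0$.

The differential $D$ is $R$-linear. It sends the seven nonconstant monomials of $\mathcal A\langle1\rangle$ to the seven relations defining $\bar R$. So all boundaries lie in $R$. Since $R$ surjects onto the homology, $\ker D=R$. Therefore
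$$E_8=R_k\oplus\bar v_2\bar R_{k+3}.$$
All these classes are permanent cycles, so $E_8=E_\infty$.

For $k\ge3$ the second summand vanishes, and there is no extension problem. For $k\le2$, take the monomials of length $k$ in the lifted $x_i$, omitting $x_3^2$. They span a subcomodule, because the omitted monomial has the largest degree. This subcomodule maps isomorphically to $R_k$, so the extension splits. ∎

### 6.2. The module $\mathbf u_1$

Write $X=\mathrm{tmf}_1(5)$. We use the following from [C, §§1, 5.1, 9.6]. The spectrum $X$ is a form of $BP^{((C_4))}\langle1\rangle$, with slice associated graded $H\underline\Lambda[\bar a,\bar b]$, where $\bar b=\gamma\bar a$. Moreover $\mathbf u_0=X^{C_4}=\tau_{\ge0}U_0$ and $\pi_0\mathbf u_0=\Lambda$.

Let $\widetilde{\mathsf H}$ be the part of $\mathsf H$ in positive degrees. By [C, Lemma 10.9], $\mathsf H=\mathbb F_2\oplus\widetilde{\mathsf H}$ as comodules.

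**Lemma 6.3.** *We have $\mathbf u_1=\tau_{\ge0}U_1$ and $\pi_0U_1=0$. There is an exact sequence of comodules*
$$0\to\Sigma^{-1}(\mathcal A\langle1\rangle/\mathbb F_2)\xrightarrow{\delta}H^{\rm tmf}_*\mathbf u_1\xrightarrow{N}\widetilde{\mathsf H}\to0.\tag7$$

*Proof.* Let $\kappa$ be the $C_2$-spectrum $X/\bar a$. Its slices are $\Sigma^{j\rho}H\underline\Lambda$ for $j\ge0$, indexed by the powers of $\bar b$. Since $N$ restricts to $\pm\bar a\bar b$, there is a map $X/N\to\operatorname{Coind}_{C_2}^{C_4}\kappa$.

On slices, $N$ is the inclusion of the monomials divisible by $\bar a\bar b$. So this map is an equivalence on positive slices. On zero slices it is $H\underline\Lambda\to\operatorname{Coind}H\underline\Lambda$, which is an equivalence on $C_4$-fixed points. We obtain a cofibre sequence
$$\mathbf u_1\to\mathbf u_0\to\kappa^{C_2}.$$

The divisors $a=0$ and $b=0$ in $B$ are disjoint and are exchanged by $\gamma$. So this sequence maps to a cofibre sequence
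$$U_1\to U_0\to(\mathrm{Tmf}_1(5)/\bar a)^{hC_2}.$$
The map $\kappa[\bar b^{-1}]\to\mathrm{Tmf}_1(5)/\bar a$ is an underlying equivalence, both sides having homotopy $\Lambda[b^{\pm1}]$. Since $v_1\equiv a+b\bmod2$, the class $\bar v_1$ acts invertibly on $\kappa[\bar b^{-1}]$. The relation $a_\sigma^3\bar v_1=0$ then shows that $\kappa[\bar b^{-1}]$ is cofree.

Negative slices contribute only negative homotopy groups. Hence $\kappa^{C_2}$ is the connective cover of the third term. The five lemma gives $\mathbf u_1=\tau_{\ge0}U_1$. Since $\mathbf u_1$ is 1-connective, $\pi_0U_1=0$.

For $\kappa$, the Koszul calculation in Proposition 6.2 leaves only $\mathcal A\langle1\rangle$, in slice degree zero. So $H^{\rm tmf}_*\kappa^{C_2}=\mathcal A\langle1\rangle\subset\mathcal A(2)_*$. A degree zero comodule map to $\mathcal A(2)_*$ is determined by its restriction to degree zero. Thus $\mathsf H\to\mathcal A\langle1\rangle$ has image $\mathbb F_2$ and kernel $\widetilde{\mathsf H}$. This gives (7). ∎

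We now determine this extension. By [C, Proposition 5.2], the homology of the bottom slice of $\Sigma^{\rho_4}X$ is
$$\mathcal N_4=\mathcal A\langle0\rangle\{\eta',e,\nu,d\},$$
with generators in degrees $1,2,3,4$. The classes $\eta',\nu$ are primitive, and
$$\psi e=1\otimes e+\xi_1\otimes\eta',\qquad\psi d=1\otimes d+\xi_1\otimes\nu .$$
Let $\partial:\mathcal A\langle1\rangle\to\mathcal A\langle0\rangle$ be the derivation sending $\zeta_1^4,\zeta_2^2,\zeta_3$ to $1,\zeta_1^2,\zeta_2$. Its kernel is $\mathbb F_2$. Put $w=d+\zeta_1^2e+\zeta_2\eta'$, and define
$$Z_0=\nu\,\partial\mathcal A\langle1\rangle,\qquad Z=Z_0\oplus\eta'\mathcal A\langle1\rangle\oplus\mathbb F_2\{e,\ w,\ w\zeta_1^4+e\zeta_2^2+\nu\zeta_1^2\zeta_2\}.$$

In the spectral sequence of $X$, the boundaries lying in $\mathcal N_4$ are exactly $Z_0$. Indeed, $\mathcal N_4$ contains no nonzero $d_3$-boundary [C, Proposition 5.4 and §5.4], and $d_5\alpha=\nu\,\partial\alpha$ for $\alpha\in\mathcal A\langle1\rangle$ [C, Theorem 6.5].

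The other eleven displayed generators represent a basis of $E_\infty$ in slice degree 4 [C, Theorem 6.6 and Table 1]. The classes $\eta'\alpha$ need no correction terms: $e$ kills them on $E_6$, and $e$ acts injectively on the targets of their $d_7$ and $d_9$ [C, Proposition 6.7 and proof of Theorem 7.2].

Thus $Z$ is the subcomodule of permanent cycles in $\mathcal N_4$. The quotient $Z/Z_0$ is the quotient of $\widetilde{\mathsf H}$ by its classes of slice degree greater than 4. Define
$$\mathsf H'=\widetilde{\mathsf H}\times_{Z/Z_0}Z .$$

**Proposition 6.4.** *We have $H^{\rm tmf}_*\mathbf u_1\cong\mathsf H'$.*

*Proof.* Let $\beta:H^{\rm tmf}_*\mathbf u_1\to\mathcal N_4$ be projection to the bottom slice. Multiplication by $N$ is a map of slice towers. So $\beta$ lands in $Z$, and $(N,\beta)$ is a comodule map to $\mathsf H'$. Both sides have dimension $23+7$. By (7), it suffices to prove that $\beta\delta$ is injective.

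Truncate at slice degree 4. This maps $\Sigma^{\rho_4}X\to X\to X/N$ to the cofibre sequence
$$\Sigma^{\rho_4}H\underline\Lambda\to P^4X\to P^4(X/N).$$
Suppose $\beta\delta\alpha=0$, where $\alpha\in\mathcal A\langle1\rangle$. Then $\alpha$ lifts to the homology of $(P^4X)^{C_4}$. Hence $d_5\alpha=\nu\,\partial\alpha$ vanishes, and $\alpha\in\mathbb F_2$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Theorem 1 and Lemmas 6.1 and 6.3 give
$$\pi_0\mathrm{Tmf}_0(n)=\Lambda\cdot1\oplus(\mathbb Z/2)^{m_5}.$$
As a module, $\mathrm{tmf}_0(n)$ is the fibre of
$$\tau_{\ge0}\mathrm{Tmf}_0(n)\to H\big(\pi_0\mathrm{Tmf}_0(n)/\Lambda\cdot1\big).$$
The splitting preserves the unit. So this fibre is the sum of $\tau_{\ge0}T_0$ or $\tau_{\ge0}U_0$ with $\tau_{\ge1}$ of all the other summands. Lemmas 6.1 and 6.3 identify these modules. Propositions 6.2 and 6.4 and [C, Theorem A] give their homology. ∎

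**Proof of Corollary 3.** For (1), we put the obstruction of [C, Proposition 10.8] in a form that passes to summands. The Adem relations give
$$Sq^4Sq^6=Sq^2Sq^8+Sq^1Sq^8Sq^1+Sq^8Sq^2 .$$
So every module over the Steenrod algebra has the following property:
$$Sq^2x=0\quad\Longrightarrow\quad Sq^4Sq^6x\in\operatorname{im}Sq^1+\operatorname{im}Sq^2 .$$
This property involves only $\mathcal A(2)$, and it passes to $\mathcal A(2)$-module summands.

It fails for the dual of $\mathsf H$. In the basis of [C, Table 3], $Sq^2m_2^*=0$ and $Sq^4Sq^6m_2^*=m_{14}^*$. But in degree 11, $\operatorname{im}Sq^1+\operatorname{im}Sq^2$ is spanned by $m_{15}^*$. Thus $\mathsf H$ is not a summand of $H_*K=H_*^{\rm tmf}(\mathrm{tmf}\otimes K)$ for any $K$. Theorem 2 now gives (1).

For $n\ge7$ the rank of $F$ is at least 8, so Theorem 2 has at least two nonzero summands. This gives (2). Part (3) follows because $\mathrm{tmf}_0(n_0)$ is a module summand containing the unit. ∎

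## References

* [BO] M. Behrens, K. Ormsby, *On the homotopy of Q(3) and Q(5) at the prime 2*, arXiv:1211.0076.
* [C] C. Carrick, *On the Adams spectral sequence of eo₂(C₄)*, arXiv:2611.16531.
* [CHR] C. Carrick, M. Hill, D. Ravenel, *The homological slice spectral sequence in motivic and Real bordism*, arXiv:2304.01960.
* [DR] P. Deligne, M. Rapoport, *Les schémas de modules de courbes elliptiques*, Lecture Notes in Math. 349 (1973).
* [HL] M. Hill, T. Lawson, *Topological modular forms with level structure*, Invent. Math. 203 (2016).
* [HM] M. Hill, L. Meier, *The C₂-spectrum Tmf₁(3) and its invertible modules*, arXiv:1507.08115.
* [KZ] A. Kobin, D. Zureick-Brown, *Wild stacky curves and rings of mod p modular forms*, arXiv:2510.08821.
* [Ma] A. Mathew, *The homology of tmf*, Homology Homotopy Appl. 18 (2016).
* [MM] A. Mathew, L. Meier, *Affineness and chromatic homotopy theory*, J. Topol. 8 (2015).
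* [M1] L. Meier, *(Topological) modular forms with level structures: decompositions and duality*, arXiv:1609.09264.
* [M2] L. Meier, *Topological modular forms with level structure: decompositions and duality*, arXiv:1806.06709.
* [M3] L. Meier, *Connective models for topological modular forms of level n*, arXiv:2104.12649.
* [MO] L. Meier, V. Ozornova, *Rings of modular forms and a splitting of TMF₀(7)*, arXiv:1812.04425.
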